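\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Art}{\mathrm{Art}_R}
\newcommand{\Br}{\widehat{\mathrm{Br}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
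\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{setup}[thm]{Setup}

\title[N\'eron--Severi specialization via formal groups]{N\'eron--Severi specialization in characteristic $p$ via formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosi and Christensen showed that a smooth proper family over an algebraically closed field of characteristic $p$, other than $\ov{\F}_p$, has a closed fiber with the generic Picard number. Both proofs depend on crystalline cohomology. We give a short proof by classical deformation theory. Its main step says that a finitely generated group of sections of a formal group over $k[[x_1,\dots,x_d]]$ restricts injectively to every arc with a general tangent direction. It follows that, even over $\ov{\F}_p$, the Picard number does not jump at the generic point of a smooth curve passing through a general point of the base in a general direction.
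\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\rho(X)$ for the rank of the N\'eron--Severi group $\NS(X)$ of a smooth proper scheme $X$ over an algebraically closed field. The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Ambrosi, Christensen]\label{thm:main}
Suppose that $K$ is an algebraically closed field of characteristic $p>0$ which is not algebraic over $\F_p$. Suppose that $X\to S$ is smooth and proper, with $S$ of finite type over $K$, and that $\eta$ is a generic point of $S$. Then $\rho(X_s)=\rho(X_{\ov\eta})$ for some $s\in S(K)$.
\end{thm}

This is the main theorem of Christensen \cite[Theorem 1.0.1]{Chr}, where properness is left implicit in the statement. It was obtained independently by Ambrosi \cite{Amb}. The version in characteristic $0$ is due to Andr\'e \cite{And}, with a second proof by Maulik and Poonen \cite{MP}. The proofs of Ambrosi and Christensen, the only ones we know of in characteristic $p$, both rely on Morrow's variational Tate theorem for divisors \cite{Mor}. Ambrosi combines it with overconvergent $F$-isocrystals, weights and Hilbert irreducibility. Christensen combines a de Rham--Witt form of it with crystalline hard Lefschetz, Katz's results on $F$-crystals with constant Newton polygon, adic spaces and alterations.

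Our proof uses none of these. Besides standard facts on Picard schemes, N\'eron--Severi groups and hyperplane sections, it needs Schlessinger's criterion and the shape of the coordinate ring of a formal group over a field. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} from the next statement, in which $k=\ov\F_p$ is allowed.

\begin{thm}\label{thm:curves}
Let $k$ be algebraically closed of characteristic $p>0$. Let $S$ be a smooth connected $k$-variety of positive dimension with generic point $\eta$, and let $X\to S$ be smooth and proper. For each $k$-point $s$ of some dense open subset of $S$, there is a nonzero homogeneous polynomial $f$ on $T_sS$ with the following property. If $C\subseteq S$ is an integral curve through $s$, smooth at $s$, and $f|_{T_sC}\neq0$, then the generic point $\xi$ of $C$ satisfies $\rho(X_{\ov\xi})=\rho(X_{\ov\eta})$.
\end{thm}

Theorem \ref{thm:curves} is proved in Section \ref{sec:curves} under an auxiliary assumption, which is removed in Section \ref{sec:remove}. The idea is that the obstructions to deforming line bundles on $X_s$ form a finitely generated group of sections of a formal group over $\wh\O_{S,s}$. We need a curve along which no nonzero obstruction vanishes, and this is a question about formal groups alone.

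\begin{setup}\label{set:arcs}
Let $k$ be algebraically closed of characteristic $p>0$, and let $R=k[[x_1,\dots,x_d]]$, with $d\geq1$ and maximal ideal $\m$. An \emph{arc} is a local $k$-algebra homomorphism $\gamma\colon R\to k[[t]]$. Its \emph{tangent vector} $\dot\gamma\in k^d$ is defined by $\gamma(x_i)\equiv\dot\gamma_it\pmod{t^2}$. Formal groups over $R$ are commutative and noetherian, but need not be smooth or flat (see Section \ref{sec:fg}). For such a group $\Phi$, we write $\Phi(\gamma)$ for its points in $k[[t]]$, viewed as an $R$-algebra through $\gamma$.
\end{setup}

\begin{thm}\label{thm:formal}
In Setup \ref{set:arcs}, let $\Phi$ be a formal group over $R$ and $M\subseteq\Phi(R)$ a finitely generated $\Z_p$-submodule. There is a nonzero homogeneous $f\in k[x_1,\dots,x_d]$ such that $M\to\Phi(\gamma)$ is injective for every arc $\gamma$ with $f(\dot\gamma)\neq0$.
\end{thm}

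This is proved in Section \ref{sec:formal}. For example, if $\Phi=\wh{\mathbb G}_m$ and $M$ is generated by $1+x_1$ and $1+x_2$, one may take $f=x_1^px_2-x_1x_2^p$.

\subsection{Sources of the argument}
Maulik and Poonen \cite{MP} reduce the problem in characteristic $0$ to the injectivity of evaluation on a finitely generated group of power series, and Theorem \ref{thm:formal} plays the same role here. The plan of first bounding $p$-power torsion and then using compactness of $\Z_p$-linear combinations is Christensen's \cite[\S\S4--5]{Chr}. The saving comes from carrying it out inside a formal group, where the torsion bound holds because a descending chain of prime ideals stabilizes. (The variation of the $p^n$-torsion of smooth formal groups in families is studied for other purposes by Yang \cite{Yang}.)

The use of the formal Brauer group to study specialization of line bundles goes back to Artin \cite{Art}. That group is pro-representable when the Picard scheme is smooth, by Artin and Mazur \cite{AM}. Over a field its flat sheafification is always pro-representable, by Raynaud \cite{Ray79}; see also Bragg and Olsson \cite[\S10]{BO}. We construct the variant we need directly, by working relative to a curve in the fibers. This device is modeled on the rigidified Picard functor of \cite{Ray70}.

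We have not found Theorems \ref{thm:curves} and \ref{thm:formal} in the literature. We do not reprove the further results of \cite{Chr} on nowhere density and on torsion bounds uniform over an open set, or those of \cite{Amb} on points of bounded degree.

\section{Notation and conventions}

A subscript denotes base change, and $\ov x$ denotes a geometric point over a point $x$. All sheaf cohomology is taken in the Zariski topology. The maximal ideal of a local ring $A$ is $\m_A$.

For a nonzero power series $u$, let $\ini(u)$ be its nonzero homogeneous part of lowest degree, and let $\ord(u)$ be that degree. In Setup \ref{set:arcs}, for nonzero $u\in R$,
\begin{equation}\label{eq:ord}
\ini(u)(\dot\gamma)\neq0\quad\Longrightarrow\quad \gamma(u)\neq0\ \text{ and }\ \ord\gamma(u)=\ord(u).
\end{equation}

\section{Background}

\subsection{N\'eron--Severi groups}\label{sec:NS}
Let $X$ be smooth and proper over an algebraically closed field. The group $\Pic^0(X)$ consists of the points of an abelian variety, so it is divisible. The quotient $\NS(X)=\Pic(X)/\Pic^0(X)$ is finitely generated, and it is unchanged by algebraically closed extension of the ground field \cite[\S3.1]{MP}.

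\begin{prop}[{\cite[Propositions 3.3 and 3.6]{MP}}]\label{prop:sp}
Let $V$ be a henselian discrete valuation ring with generic point $\xi$ and closed point $s$, and let $X$ be smooth and proper over $V$. There is a homomorphism $\spe\colon\NS(X_{\ov\xi})\to\NS(X_{\ov s})$ with finite kernel, given as follows. Every line bundle on $X_{\ov\xi}$ comes from one on $X_{V'}$, where $V'$ is the valuation ring of a finite extension of $\Frac V$, and $\spe$ restricts the latter to the special fiber.

Consequently, in a smooth proper family over a noetherian base, the geometric Picard number does not decrease under specialization.
\end{prop}

\subsection{Picard schemes}\label{sec:pic}
Let $Z\to S$ be proper and flat with geometrically integral fibers, where $S$ is integral and noetherian. Over a dense open subset of $S$, the Picard functor is represented by a scheme $\Pic_{Z/S}$ locally of finite type \cite[Theorem 9.4.18.2]{Kle}. For a strictly henselian local ring $A$ over $S$, the scheme $Z_A$ has a section, so $\Pic_{Z/S}(A)=\Pic(Z_A)$ \cite[\S8.1, Proposition 4]{BLR}. The fiber of $\Pic_{Z/S}$ at $s$ has Lie algebra $H^1(Z_s,\O)$, and it is smooth if $Z_s$ is a curve \cite[\S8.4]{BLR}.

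The following condition lets us handle nonreduced Picard schemes. By Proposition \ref{prop:ass}, it can be arranged by shrinking the base whenever the fibers are geometrically connected of positive dimension.

\begin{assumption}\label{ass}
The morphism $X\to S$ is smooth and proper with geometrically connected fibers, and there exist:
\begin{enumerate}[(a)]
\item a closed subscheme $Y\subseteq X$, flat over $S$, whose fibers are geometrically integral curves;
\item Picard schemes $\Pic_{X/S}$ and $\Pic_{Y/S}$, with respective open subgroup schemes $P$ and $J$, such that $J$ is smooth over $S$ and restriction maps $P$ into $J$;
\item a flat homomorphism $q\colon J\to B$ to a smooth commutative $S$-group scheme, such that $P\to J$ factors through an \'etale morphism $P\to\ker q$.
\end{enumerate}
\end{assumption}

\subsection{Formal groups}\label{sec:fg}
Keep Setup \ref{set:arcs}. Let $\Art$ be the category of artinian local $R$-algebras with residue field $k=R/\m$. A \emph{formal group} over $R$ is a functor $\Phi$ from $\Art$ to abelian groups whose underlying functor is $\Hom_R(E,-)$ for a complete noetherian local $R$-algebra $E$ with residue field $k$. The zero section gives $E=R\oplus\af$, where $\af$ is the augmentation ideal. This ideal is prime. If $A$ is any complete noetherian local $R$-algebra with residue field $k$, put
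\[\Phi(A)=\Hom_R(E,A)=\varprojlim_n\Phi(A/\m_A^n).\]
An injection of rings induces an injection on points. A point $z\colon E\to A$ vanishes modulo an ideal $\mathfrak b$ exactly when $z(\af)\subseteq\mathfrak b$.

Multiplication by $p$ acts on $\af/\af^2$ as $p=0$, so $[p]^*\af\subseteq\af^2$. By induction,
\begin{equation}\label{eq:pn}
p^n\,\Phi(A/\m_A^n)=0\qquad(n\geq1).
\end{equation}
Thus $\Phi(A)$ is functorially a $\Z_p$-module, and it has no nonzero divisible subgroup.

We recall two classical theorems.

\begin{thm}[Schlessinger {\cite[Theorem 2.11]{Sch}}]\label{thm:sch}
A functor $\Phi$ from $\Art$ to abelian groups with $\Phi(k)=0$ is a formal group if and only if the following two conditions hold. First, for all maps $A_1\to A_0\leftarrow A_2$ with $A_2\to A_0$ surjective, the sequence
\begin{equation}\label{eq:sch}
0\to\Phi(A_1\times_{A_0}A_2)\to\Phi(A_1)\oplus\Phi(A_2)\to\Phi(A_0),
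\end{equation}
whose last arrow is the difference map, is exact. Second, the $k$-vector space $\Phi(k[\epsilon])$ has finite dimension, where $\epsilon^2=0$ and $R$ acts through $k$.
\end{thm}

\begin{thm}[Dieudonn\'e--Cartier--Gabriel {\cite[II.10]{Dem}, \cite[VII$_{\mathrm B}$, 5.2]{SGA3}}]\label{thm:dcg}
If the coordinate ring of a formal group over a perfect field $F$ of characteristic $p$ is noetherian and local, then it has the form
\[F[[z_1,\dots,z_m]]/(z_1^{p^{e_1}},\dots,z_r^{p^{e_r}}),\qquad 0\leq r\leq m.\]
\end{thm}

We use the second theorem only through the following consequence.

\begin{lem}\label{lem:prime}
For any formal group over $R$, the nilradical of the localization $E_\af$ is prime.
\end{lem}

\begin{proof}
Let $F$ be an algebraic closure of $\Frac R$. Each $E/\af^j$ is finite over $R$, so the group law induces compatible maps $E/\af^{2j}\to E/\af^j\otimes_RE/\af^j$. Together with the inverse, these make
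\[E'=\varprojlim_j\,(E/\af^j\otimes_RF)\]
the coordinate ring of a formal group over $F$. It is local, and it is noetherian because $\af$ is finitely generated. By Theorem \ref{thm:dcg} its nilradical is prime. Since $E_\af/\af^jE_\af=E/\af^j\otimes_R\Frac R$, Krull's intersection theorem shows that $E_\af$ is a subring of $E'$. Its nilradical is therefore prime as well.
\end{proof}

\section{Proof of Theorem \ref{thm:formal}}\label{sec:formal}

We first bound the torsion along arcs with a general tangent vector.

\begin{lem}\label{lem:torsion}
There are a nonzero $h\in R$ and an integer $m\geq0$ such that $p^m$ kills the $p$-power torsion of $\Phi(\gamma)$ whenever $\ini(h)(\dot\gamma)\neq0$.
\end{lem}

\begin{proof}
Let $\af_n\subseteq E$ be the ideal generated by $[p^n]^*\af$. Then $E/\af_n$ is the coordinate ring of the formal group $\Phi[p^n]$, and $\af=\af_0\supseteq\af_1\supseteq\cdots$. By Lemma \ref{lem:prime}, applied to $\Phi[p^n]$, the radical of each $\af_nE_\af$ is prime. A descending chain of primes in a noetherian ring stabilizes, so $\af_NE_\af$ and $\af_{N+1}E_\af$ have the same radical for some $N$. Clearing denominators, we find $c\geq1$ and $g\in E\setminus\af$ with
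\begin{equation}\label{eq:g}
g\,\af_N^{\,c}\subseteq\af_{N+1}.
\end{equation}
Write $g=h+a$ with $0\neq h\in R$ and $a\in\af$, and put $e=\ord(h)+1$.

Suppose that $\ini(h)(\dot\gamma)\neq0$. Let $\Gamma\subseteq\Phi(\gamma)$ be the subgroup of points that vanish modulo $t^e$. For $z\in\Gamma$, \eqref{eq:ord} gives
\[z(g)\equiv\gamma(h)\not\equiv0\pmod{t^e}.\]
If moreover $p^{N+1}z=0$, then $z(\af_{N+1})=0$. As $k[[t]]$ is a domain, \eqref{eq:g} forces $z(\af_N)=0$, that is, $p^Nz=0$. So $\Gamma[p^{N+1}]=\Gamma[p^N]$, and hence $p^N$ kills all $p$-power torsion in $\Gamma$. Finally $p^e\Phi(\gamma)\subseteq\Gamma$ by \eqref{eq:pn}, so we may take $m=N+e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Take $h$ and $m$ from Lemma \ref{lem:torsion}, and put $M_n=\ker(M\to\Phi(R/\m^n))$. These submodules decrease and have intersection $0$. By \eqref{eq:pn} we have $M_n\supseteq p^nM$, so each $M_n$ is $p$-adically closed and of finite index. Since $M$ is compact and $p^{m+1}M$ is open, we can fix $n$ with
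\[M_n\subseteq p^{m+1}M.\]
Let $y_1,\dots,y_l$ represent the nonzero cosets of $M_n$ in $M$. As $y_i$ does not vanish modulo $\m^n$, there is a nonzero $u_i\in y_i(\af)\subseteq R$ with $\ord(u_i)<n$. Set
\[f=\ini(h)\ini(u_1)\cdots\ini(u_l).\]

Let $\gamma$ be an arc with $f(\dot\gamma)\neq0$, and let $M_\gamma=\ker(M\to\Phi(\gamma))$. The image in $\Phi(\gamma)$ of an element of $M_n$ vanishes modulo $t^n$. The image of $y_i$ does not, because $\ord\gamma(u_i)<n$ by \eqref{eq:ord}. Hence
\[M_\gamma\subseteq M_n\subseteq p^{m+1}M.\]
Now let $x\in M_\gamma$, and write $x=p^{m+1}y$ with $y\in M$. The image of $y$ in $\Phi(\gamma)$ is $p$-power torsion, so $p^my\in M_\gamma$ by Lemma \ref{lem:torsion}. Thus $M_\gamma=pM_\gamma$, and Nakayama's lemma gives $M_\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:curves} under Assumption \ref{ass}}\label{sec:curves}

\begin{setup}
Let $X\to S$ be as in Theorem \ref{thm:curves} and satisfy Assumption \ref{ass}. Fix any $s\in S(k)$. Put $X_0=X_s$ and $Y_0=Y_s$, and identify $\wh\O_{S,s}$ with $R$ and $T_sS$ with $k^d$. For $A\in\Art$ put
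\[\Br(A)=H^2(X_0,1+\m_A\O_{X_A}).\]
Call a map $A\to A'$ in $\Art$ a \emph{cover} if $A'$ is a free $A$-module. Covers are injective and are stable under composition and base change. In particular, finitely many covers of $A$ map to a common one, namely their tensor product.
\end{setup}

The functor $\Br$ need not be a formal group, but the following substitute is enough.

\begin{prop}\label{prop:brauer}
There are a formal group $\Phi$ over $R$ and a homomorphism of functors $\pi\colon\Br\to\Phi$ such that every element of the kernel of $\Br(A)\to\Phi(A)$ becomes zero on some cover of $A$.
\end{prop}

\begin{proof}
Let $\wh P$, $\wh J$, $\wh B$ be the formal groups over $R$ obtained by completing $P$, $J$, $B$ at the origin of the fiber over $s$. Thus $\wh P(A)=\ker(\Pic X_A\to\Pic X_0)$, and similarly for $\wh J$. Since the global units on $X_0$ and $Y_0$ are constant,
\[\wh P(A)=H^1(X_0,1+\m_A\O_{X_A}),\qquad \wh J(A)=H^1(Y_0,1+\m_A\O_{Y_A}).\]
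By Assumption \ref{ass}(c) there is an exact sequence
\begin{equation}\label{eq:PJB}
0\to\wh P(A)\to\wh J(A)\xrightarrow{q}\wh B(A).
\end{equation}

\smallskip
\emph{Step 1: the Brauer functor relative to $Y$ is a formal group.}
Let $\I$ be the ideal sheaf of $Y$. It is flat over $S$, and its base changes $\I_A$ and $\I_0$ are the ideal sheaves of $Y_A$ and $Y_0$. Taking $A=k[\epsilon]$ in \eqref{eq:PJB} shows that $H^1(X_0,\O)\to H^1(Y_0,\O)$ is injective. As $H^0(Y_0,\O)=k$, we get $H^1(X_0,\I_0)=0$. Put
\[\G(A)=1+\m_A\I_A,\qquad\Psi(A)=H^2(X_0,\G(A)).\]
The subsheaves $1+\m_A^i\I_A$ filter $\G(A)$ with quotients $\I_0\otimes_k\m_A^i/\m_A^{i+1}$, so $H^1(X_0,\G(A))=0$. For $A_1\to A_0\leftarrow A_2$ as in Theorem \ref{thm:sch}, flatness of $\I$ gives an exact sequence
\[1\to\G(A_1\times_{A_0}A_2)\to\G(A_1)\times\G(A_2)\to\G(A_0)\to1.\]
Its cohomology sequence shows that \eqref{eq:sch} is exact for $\Psi$. Also $\Psi(k[\epsilon])=H^2(X_0,\I_0)$ has finite dimension. So $\Psi$ is a formal group.

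The sheaf $\G(A)$ is the kernel of the surjection $1+\m_A\O_{X_A}\to1+\m_A\O_{Y_A}$. Since $\dim Y_0=1$, we obtain an exact sequence
\begin{equation}\label{eq:les}
\wh P(A)\to\wh J(A)\xrightarrow{\partial}\Psi(A)\to\Br(A)\to0.
\end{equation}
Comparing with \eqref{eq:PJB}, we see that $\partial$ and $q$ have the same kernel.

\smallskip
\emph{Step 2: every $b\in\wh B(A)$ lifts to $\wh J$ on a cover of $A$.}
The map $q$ induces a flat local homomorphism $E_B\to E_J$ between the coordinate rings of $\wh B$ and $\wh J$. Both rings are regular, so the closed fiber is Cohen--Macaulay. Lift a system of parameters of that fiber to $E_J$, and let $T$ be the quotient of $E_J$ by the lifts. Then $T$ is finite and flat over $E_B$ \cite[Theorem 8.4 and Corollary to Theorem 22.5]{Mat}. So $A'=A\otimes_{E_B}T$, formed using $b$, is a cover of $A$, and $E_J\to T\to A'$ is the required lift.

\smallskip
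\emph{Step 3: $\partial$ factors through an injection $\beta\colon\wh B\to\Psi$.}
Given $b\in\wh B(A)$, choose a cover $A'$ and a lift $j\in\wh J(A')$. The two images of $j$ in $\wh J(A'\otimes_AA')$ differ by an element of $\ker q=\ker\partial$. Hence the two images of $\partial j$ agree. Now $A$ is the equalizer of $A'\rightrightarrows A'\otimes_AA'$ and $\Psi$ is pro-representable, so $\partial j$ comes from a unique element $\beta(b)\in\Psi(A)$. Passing to common covers shows that $\beta(b)$ is independent of the choices, additive in $b$ and functorial in $A$. By construction $\beta q=\partial$. If $\beta(b)=0$, then $j\in\ker\partial=\ker q$, so $b=0$.

\smallskip
\emph{Step 4: the quotient.}
Define $\Phi(A)=\Psi(A)/\beta\wh B(A)$. The sequence \eqref{eq:sch} is exact for $\wh B$ and for $\Psi$. For $\wh B$ its last arrow is also surjective, because $B$ is smooth. As $\beta$ is injective, the snake lemma shows that \eqref{eq:sch} is exact for $\Phi$. Moreover $\Phi(k[\epsilon])$ is a quotient of $\Psi(k[\epsilon])$. So $\Phi$ is a formal group.

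By \eqref{eq:les} we have $\Br(A)=\Psi(A)/\beta q\wh J(A)$. Let $\pi$ be the projection onto $\Phi(A)$. An element of its kernel is represented by some $\beta(b)$, and so becomes zero on a cover by Step 2.
\end{proof}

\begin{prop}\label{prop:delta}
With $\Phi$ as above, there is a homomorphism $\delta\colon\NS(X_0)\to\Phi(R)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Let $A$ be a complete noetherian local $R$-algebra with residue field $k$. If a line bundle $\L$ on $X_0$ lifts to $X_A$, then $\delta(\L)$ maps to zero in $\Phi(A)$.
\item $\rk(\ker\delta)\leq\rho(X_{\ov\eta})$.
\end{enumerate}
\end{prop}

\begin{proof}
For $A\in\Art$, the exact sequence
\[1\to1+\m_A\O_{X_A}\to\O_{X_A}^\times\to\O_{X_0}^\times\to1\]
has a connecting map $o_A\colon\Pic(X_0)\to\Br(A)$. It is functorial in $A$, and $o_A(\L)=0$ if and only if $\L$ lifts to $X_A$. The maps $\pi\circ o_{R/\m^n}$ define a homomorphism $\Pic(X_0)\to\Phi(R)$. This kills the divisible group $\Pic^0(X_0)$ by \eqref{eq:pn}, and we let $\delta$ be the induced map on $\NS(X_0)$. In (a), the image of $\delta(\L)$ in $\Phi(A/\m_A^n)$ is $\pi(o_{A/\m_A^n}(\L))=0$ for every $n$, as required.

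For (b), let $\L_1,\dots,\L_r$ be line bundles whose classes are linearly independent elements of $\ker\delta$. Let $Z$ be the $r$-fold fiber power of $\Pic_{X/S}$ over $S$, and let $z\in Z(k)$ be the point $(\L_1,\dots,\L_r)$. By Proposition \ref{prop:brauer}, for each $n$ there is a cover $A_n$ of $R/\m^n$ over which all the $\L_i$ lift. The lifts give a factorization
\[\O_{S,s}\to\O_{Z,z}\to A_n\]
of the structure map. Since $R/\m^n\to A_n$ is injective, the kernel of $\O_{S,s}\to\O_{Z,z}$ lies in $\m^n$ for every $n$, and is therefore zero. Localizing at the nonzero elements of $\O_{S,s}$, we find a prime $\mathfrak q\subset\O_{Z,z}$ lying over $\eta$.

Choose a discrete valuation ring dominating the noetherian local domain $\O_{Z,z}/\mathfrak q$, and let $V$ be its strict henselization. The generic point of $\Spec V$ lies over $\eta$. By Section \ref{sec:pic}, the morphism $\Spec V\to Z$ gives $r$ line bundles on $X_V$ whose special fibers are the base changes of the $\L_i$. By Proposition \ref{prop:sp}, a linear relation among their classes on the geometric generic fiber would specialize to one among the classes of the $\L_i$. Hence $r\leq\rho(X_{\ov\eta})$.
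\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves} under Assumption \ref{ass}]
Let $M\subseteq\Phi(R)$ be the $\Z_p$-span of the finitely generated group $\delta(\NS(X_0))$, and let $f$ be the polynomial given by Theorem \ref{thm:formal}. For $C$ as in the statement, the arc $\gamma\colon R\to\wh\O_{C,s}\cong k[[t]]$ satisfies $f(\dot\gamma)\neq0$. So $M\to\Phi(\gamma)$ is injective.

Consider the map $\spe\colon\NS(X_{\ov\xi})\to\NS(X_0)$ attached to $\wh\O_{C,s}$. A class in its image is represented by a line bundle $\L$ that lifts to $X_{V'}$, where $V'$ is the valuation ring of a finite extension of $k((t))$. The ring $V'$ is a complete discrete valuation ring with residue field $k$. By Proposition \ref{prop:delta}(a), $\delta(\L)$ maps to zero under the injections
\[M\hookrightarrow\Phi(\gamma)\hookrightarrow\Phi(V').\]
So the image of $\spe$ lies in $\ker\delta$. Propositions \ref{prop:sp} and \ref{prop:delta}(b) now give
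\[\rho(X_{\ov\eta})\leq\rho(X_{\ov\xi})\leq\rk(\ker\delta)\leq\rho(X_{\ov\eta}).\qedhere\]
\end{proof}

\section{Reductions}

\subsection{Removing Assumption \ref{ass}}\label{sec:remove}
Let $Z$ be a normal, geometrically integral variety of dimension at least $2$, embedded as a closed subvariety of a projective space over an infinite field. We use two classical facts. The lemma of Enriques--Severi--Zariski says that $H^1(Z,\O(-n))=0$ for $n\gg0$ \cite[XII, 1.4]{SGA2}. The Bertini theorems say that a general hyperplane section of $Z$ is geometrically integral \cite[I, Th\'eor\`eme 6.3]{Jou} and normal (see \cite{Sei} or \cite[Corollary 3.4]{GK}).

\begin{lem}\label{lem:curve}
Let $W$ be smooth, proper and geometrically connected of positive dimension over an infinite field. There is a geometrically integral closed curve $Y\subseteq W$ for which $H^1(W,\O)\to H^1(Y,\O)$ is injective.
\end{lem}

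\begin{proof}
Chow's lemma and normalization give a birational morphism $\nu\colon Z\to W$ with $Z$ normal, projective and geometrically integral. Since $W$ is normal, $\nu_*\O_Z=\O_W$, so $H^1(W,\O)$ injects into $H^1(Z,\O)$.

If $\dim Z\geq2$, let $D\subset Z$ be a general hypersurface section of large degree. It is normal and geometrically integral, and it meets the open set on which $\nu$ is an isomorphism. As $H^1(Z,\O(-D))=0$, the map $H^1(Z,\O)\to H^1(D,\O)$ is injective. Repeating this, we reach a geometrically integral curve $Y'\subseteq Z$, not contracted by $\nu$, such that $H^1(W,\O)\to H^1(Y',\O)$ is injective. This map factors through $H^1(Y,\O)$ for $Y=\nu(Y')$.
\end{proof}

\begin{prop}\label{prop:ass}
Let $X\to S$ be as in Theorem \ref{thm:curves}, with geometrically connected fibers of positive dimension. Then Assumption \ref{ass} holds over a dense open subset of $S$.
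\end{prop}

\begin{proof}
Apply Lemma \ref{lem:curve} to $X_\eta$, and let $Y$ be the closure in $X$ of the resulting curve. After shrinking $S$, condition (a) holds and both Picard schemes exist.

Let $P_\eta$ and $J_\eta$ be the identity components of their generic fibers. These are commutative group schemes of finite type over $k(S)$, and such group schemes form an abelian category \cite[VI$_{\mathrm A}$, 5.4]{SGA3}. Let $q\colon J_\eta\to B_\eta$ be the cokernel of $P_\eta\to J_\eta$. Then $q$ is faithfully flat, and $B_\eta$ is smooth because $J_\eta$ is. By the choice of $Y$, the kernel of $P_\eta\to J_\eta$ has zero Lie algebra, so it is \'etale. Hence $P_\eta$ is \'etale over its image $\ker q$. Thus (b) and (c) hold over $\eta$. The groups and maps involved are of finite type, so they spread out with these properties to a dense open subset of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
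The finite part of the Stein factorization of $X\to S$ is \'etale. So there is a connected finite \'etale cover $S'\to S$ over which $X$ becomes a disjoint union of families $X_i$ with geometrically connected fibers. It is enough to prove the theorem over $S'$. Indeed, $S'\to S$ is open and identifies tangent spaces, and a curve smooth at $s$ lifts to a curve smooth at any chosen point over $s$.

The Picard number is additive over the $X_i$, and those of relative dimension $0$ contribute nothing. By Proposition \ref{prop:ass}, the others satisfy Assumption \ref{ass} over a common dense open subset of $S'$. At each $k$-point of that subset, take the product of the polynomials that Section \ref{sec:curves} provides for them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
As in \cite{Amb} and \cite{Chr}, we spread out, so that closed points of $S$ become curves.

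\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $S$ by an integral affine open neighborhood of $\eta$ in $S_{\mathrm{red}}$. Choose a transcendence basis of $K$ over $\F_p$. By hypothesis it contains some element $\tau$. Let $k$ be the algebraic closure in $K$ of the field generated by the other elements, so that $K$ is an algebraic closure of $k(\tau)$.

The family descends to a smooth proper family $X_1\to S_1$ over a finite extension of $k(\tau)$, with $S_1$ integral and affine. Since $S_1$ is of finite type over $k(\tau)$, it is the generic fiber of a morphism $\tau\colon\mathscr S\to\mathbb A^1_k$, where $\mathscr S$ is an integral $k$-variety. We may choose $\mathscr S$ so that $X_1$ extends to a smooth proper family $\mathscr X\to\mathscr S$.

Apply Theorem \ref{thm:curves} over the smooth locus of $\mathscr S$. We get a smooth point $x\in\mathscr S(k)$ and a nonzero homogeneous polynomial $f$ on $T_x\mathscr S$. The function $\tau-\tau(x)$ is a nonzero element of the maximal ideal of $\wh\O_{\mathscr S,x}$. As $k$ is infinite, there is a nonzero $v\in T_x\mathscr S$ at which neither $f$ nor $\ini(\tau-\tau(x))$ vanishes. Choose $\dim\mathscr S-1$ functions vanishing at $x$ whose differentials cut out the line $kv$. Near $x$ they define a smooth integral curve $C$ with tangent line $kv$. By Theorem \ref{thm:curves}, its generic point $\xi$ satisfies $\rho(\mathscr X_{\ov\xi})=\rho(X_{\ov\eta})$.

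By \eqref{eq:ord}, the function $\tau$ is not constant on $C$. Hence $\xi$ lies in $S_1$, and its residue field is finite over $k(\tau)$. So there is a point $s\in S(K)$ over $\xi$, and $\rho(X_s)=\rho(\mathscr X_{\ov\xi})=\rho(X_{\ov\eta})$.
\end{proof}

\end{document}
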